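\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\title[Elliptic curves and the Kobayashi--Eisenman form]{Rigid elliptic curves and the Kobayashi--Eisenman form for Calabi--Yau complete intersections}
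\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a very general Calabi--Yau complete intersection of dimension at least $3$ contains rigid smooth elliptic curves of every degree $e\geq 4$, that these curves are Zariski dense, and that the Kobayashi--Eisenman pseudo-volume form vanishes along the curves we construct. This proves the converse of the Kobayashi--Ochiai theorem for very general complete intersections in projective spaces: the form is positive on a non-empty Zariski open set only if the variety is of general type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $X$ be a complex manifold of dimension $m+1$ and let $\Delta$ be the unit disc. The Kobayashi--Eisenman pseudo-volume form of $X$ assigns to $v\in\bigwedge^{m+1}T_pX$ the number
$$
\Psi_X(v):=\inf\left\{\,|\lambda|^2 \ \middle|\ \phi:\Delta^{m+1}\to X,\ \phi(0)=p,\ \lambda\,\phi_*(\partial_0\wedge\dots\wedge\partial_m)=v\,\right\},
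$$
where $\phi$ is holomorphic. If $X$ is projective and of general type, then $\Psi_X$ is positive outside a proper algebraic subset. This is the Kobayashi--Ochiai theorem \cite{KO71}; see also \cite[Theorem 3.1]{Ded08}. Kobayashi \cite{Kob76} asked for a converse. We study this question for complete intersections, where the essential case is that of a trivial canonical bundle.

We use the following notation.
\begin{itemize}
\item A \emph{type} is a sequence $\bd=(d_1,\dots,d_c)$ of positive integers. It determines $n$ and $m$ by $n+1=\sum_i d_i$ and $m+1=n-c$.
\item For $f\in V_\bd:=\bigoplus_i H^0(\PP^n,\cO(d_i))$, let $Q_f:=\{f_1=\dots=f_c=0\}$. For general $f$ this is a Calabi--Yau manifold of dimension $m+1$.
\item A complete intersection is \emph{very general} if the coefficients of its equations are algebraically independent over $\QQ$.
\end{itemize}
Elliptic curves are always smooth. We call a vector bundle on an elliptic curve $C$ \emph{minimally resonant} if it is a direct sum of line bundles $L_1,\dots,L_m$ of degree zero such that, for $k\in\ZZ^m$,
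\begin{equation}\label{MinRes}
L_1^{\otimes k_1}\otimes\dots\otimes L_m^{\otimes k_m}\cong\cO_C \iff k_1=\dots=k_m .
\end{equation}
For the normal bundle of $C$ in a Calabi--Yau manifold, these are exactly the relations forced by adjunction.
\begin{itemize}
\item Let $\Ell_e(Q)$ be the set of elliptic curves $C\subset Q$ of degree $e$ for which $N_{C/Q}$ is minimally resonant.
\end{itemize}
When $m\geq2$, no $L_i$ is torsion. The curves in $\Ell_e(Q)$ are then infinitesimally rigid, as are all their \'etale covers, and $\Ell_e(Q)$ is finite.

\begin{theo}\label{main}
Let $Q\subset\PP^n$ be a very general Calabi--Yau complete intersection of dimension at least $3$. Then
\begin{enumerate}
\item $\Ell_e(Q)$ is non-empty for every $e\geq4$,
\item if $Z\subsetneq Q$ is Zariski closed and $e$ is sufficiently large, some curve in $\Ell_e(Q)$ is not contained in $Z$,
\item $\Psi_Q$ vanishes at every point of every curve in $\Ell_e(Q)$.
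\end{enumerate}
In particular, the zero set of $\Psi_Q$ is Zariski dense in $Q$.
\end{theo}

\begin{coro}\label{Converse}
Let $Q\subset\PP^n$ be a very general complete intersection of positive dimension and arbitrary multidegree. Then $\Psi_Q$ is positive on a non-empty Zariski open subset if and only if $Q$ is of general type.
\end{coro}

Kobayashi's conjecture is often stated in a stronger form: if $X$ is not of general type, then $\Psi_X$ vanishes on a Zariski \emph{open} set \cite[Conjecture 3.2]{Ded08}. We do not prove this stronger statement for $Q$. The zeros that we find lie on countably many curves.

The conjecture is classical for surfaces \cite{GG80,MM83} and for varieties covered by rational curves or by abelian varieties. Voisin \cite{Voi04} proved vanishing on many Calabi--Yau manifolds for a modified form $\Phi_X\leq\Psi_X$, defined with correspondences in place of maps. This gives no upper bound for $\Psi_X$. By the preprint \cite{OAI26}, every projective Calabi--Yau manifold contains an entire curve. An entire curve does not force a zero of $\Psi_X$, since $\Psi_X$ is positive everywhere when $K_X$ is ample, even if $X$ contains lines. For arbitrary projective manifolds, counterexamples to the conjecture have been announced in \cite{OL26}.

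\smallskip

Rigid elliptic curves on general Calabi--Yau complete intersection threefolds were constructed by Kley \cite{Kle00} and Knutsen \cite{Knu12}. In higher dimension, Ran \cite{Ran22} obtained them in all sufficiently large degrees on hypersurfaces and on intersections of a quadric with a hypersurface. Property (1) covers every type and every $e\geq4$, and it gives the control \eqref{MinRes} on the normal bundle which is needed for (3). Property (2) is a genus one counterpart of the theorem of Hassett--Tschinkel \cite[Theorem 14]{HT08} that rational curves are Zariski dense in very general Calabi--Yau hypersurfaces. Our induction on the dimension uses the same kind of degeneration as theirs, which goes back to Clemens \cite{Cle83}. In genus one the curves on the degenerate variety move in a family of excess dimension, and only finitely many members of the family deform. The main algebraic task is to locate these members.

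\smallskip

For property (3) we start from Arnold's description of neighbourhoods of elliptic curves \cite{Arn76}. The linearization theorems of \cite{Arn76,GS22} do not apply, because the relation $\det N_{C/Q}\cong\cO_C$ is a resonance. We use a normal form of finite order, in the manner of Birkhoff, and so need no Diophantine condition. The holomorphic volume form forces the first resonant term to be a complete vector field, and its flow produces polydiscs of arbitrarily large volume.

\subsection{Elliptic curves as zeros of a section}\label{Review:Hilb}

Let $\cH$ be the Hilbert scheme of elliptic curves of degree $e$ in $\PP^n$. The bundle $N_{C/\PP^n}$ is a quotient of $\cO_C(1)^{\oplus n+1}$. So $H^1(N_{C/\PP^n})=0$, and $\cH$ is smooth of dimension $(n+1)e$. The spaces $\bigoplus_iH^0(\cO_C(d_i))$ form a vector bundle $\cN$ on $\cH$, also of rank $(n+1)e$. Each $f\in V_\bd$ gives a section $\sigma_f$ of $\cN$, whose zeros are the curves in $Q_f$.

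We say that $Q_f$ is smooth at a point if $df$ has rank $c$ there. If $C\subset Q_f$ and $Q_f$ is smooth along $C$, the derivative of $\sigma_f$ at $C$ is the middle arrow of the exact sequence
\begin{equation}\label{FourTerm}
0\to H^0(N_{C/Q_f})\to H^0(N_{C/\PP^n})\xrightarrow{df}\bigoplus_iH^0(\cO_C(d_i))\xrightarrow{\delta}H^1(N_{C/Q_f})\to0 .
\end{equation}
Hence $C$ is a nondegenerate zero of $\sigma_f$ if and only if $H^0(N_{C/Q_f})=0$. We write $g\be_i$ for the tuple with $g$ in the $i$-th place and zero elsewhere.

We also recall some standard facts about bundles on an elliptic curve, based on \cite{Ati57}. The semistable bundles of degree zero are the iterated extensions of line bundles of degree zero, which we call their \emph{factors}. Non-isomorphic factors have no non-trivial extensions. So such a bundle has a non-zero section if and only if one factor is trivial, and it is the direct sum of its factors if these are distinct. In a holomorphic family, semistability is an open condition and the unordered tuple of factors varies holomorphically.

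\subsection{Neighbourhoods of elliptic curves and gluing maps}\label{Review:Gluing}

We follow \cite{Arn76}. Let $C=\CC/(\ZZ+\ZZ\tau)$, with $\im\tau>0$, be embedded in a complex manifold $X$, and suppose that $N_{C/X}$ is a sum of $m$ line bundles of degree zero. Each of them comes from a unique unitary character of the lattice. The total space of $N_{C/X}$ is therefore the quotient of $\CC\times\CC^m$ by
$$
T_\gamma(s,x):=(s+\gamma,\Lambda_\gamma x),\qquad \gamma=1,\tau,
$$
where $\Lambda_1,\Lambda_\tau$ are diagonal unitary matrices.

Take the covering of a tubular neighbourhood of $C$ which corresponds to the subgroup $\ZZ$ of the lattice. It contains $\CC/\ZZ$ as a closed Stein submanifold. By the theorems of Siu and Docquier--Grauert \cite[Theorem 3.3.3]{For17}, a neighbourhood of a Stein submanifold is biholomorphic to a neighbourhood of the zero section in its normal bundle. We may take the biholomorphism to induce the identity on the submanifold and on the normal bundle. Passing to the universal covering, we obtain germs along the whole line $\LL:=\CC\times\{0\}$ of a local biholomorphism $E:\CC\times\CC^m\to X$ and of a biholomorphism $\theta$ of $\CC\times\CC^m$, such that
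\begin{equation}\label{Gluing}
E\circ T_1=E,\qquad E\circ\theta=E\circ T_\tau^{-1},\qquad \theta\circ T_1=T_1\circ\theta .
\end{equation}
Here $\theta\circ T_\tau$ is the deck transformation given by $\tau$. The restriction $E|_\LL$ is the projection $\CC\to C$, and $\theta$ is the identity on $\LL$ and on the normal bundle of $\LL$.

\subsection{Plan of the paper}

In Section \ref{Sect:Obs}, we lift an elliptic curve from a Calabi--Yau complete intersection to one of the next dimension. The obstruction to lifting is an irreducible polynomial of degree $e$ in the parameters of the construction. In Section \ref{Sect:Poly}, which is independent of Section \ref{Sect:Obs}, we normalize $\theta$ and construct large polydiscs. Theorem \ref{main} and Corollary \ref{Converse} are proved in Section \ref{Sect:Pf}. There the density in (2) comes from the fact that the degree of the obstruction grows with $e$.

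\section{Computation of obstructions}\label{Sect:Obs}

A \emph{good pair} of type $\bd$ and degree $e$ is a pair $(f,C)$ in which $Q_f$ is smooth and $C\in\Ell_e(Q_f)$. We allow $m=1$. In that case $Q_f$ is a K3 surface, every elliptic curve on it has trivial normal bundle, and \eqref{MinRes} is automatic.

In this section, we start from a good pair $(f,C)$ with $m\geq1$ and $e\geq4$, and we produce good pairs of type
$$
\bd^+:=(d_1,\dots,d_{c-1},d_c+1).
$$

\subsection{Zeros of excess dimension one}

We first record which points of a curve of zeros survive a perturbation.

\begin{lemm}\label{Lem:Excess}
Let $\sigma,\sigma'$ be holomorphic sections of a vector bundle of rank $k$ on a manifold of dimension $k$. Let $\gamma(t)$ be a germ of an immersed holomorphic arc of zeros of $\sigma$, and assume that $\dim\ker d\sigma_{\gamma(0)}=1$. Let $\varphi_t$ be a holomorphic family of non-zero linear forms on the fibres over $\gamma(t)$, vanishing on the image of $d\sigma_{\gamma(t)}$.

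If $\varphi_t(\sigma'(\gamma(t)))$ has a simple zero at $t=0$, then there is a holomorphic arc $p^\eps$ with $p^0=\gamma(0)$ such that $p^\eps$ is a nondegenerate zero of $\sigma+\eps\sigma'$ for all small $\eps\neq0$.
\end{lemm}

\begin{proof}
In a suitable frame, the first $k-1$ components $v$ of $\sigma$ have independent differentials. They extend to coordinates $(t,v)$ in which $\gamma(t)=(t,0)$. The last component of $\sigma$ lies in the ideal generated by $v$, so after a change of frame $\sigma=(v,0)$. Then $\varphi_t$ is a unit times the last fibre coordinate.

Write $\sigma'=(\sigma'_1,\sigma'_2)$ accordingly. For $\eps\neq0$, the section $\sigma+\eps\sigma'$ differs from $(v+\eps\sigma_1',\sigma_2')$ by rescaling the last component. The latter map has a nondegenerate zero at the origin when $\eps=0$. Now apply the implicit function theorem.
\end{proof}

\subsection{The degeneration}\label{Degen}

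Regard $\PP^n$ as the hyperplane $\{y=0\}$ in $\PP^{n+1}$, with coordinates $x_0,\dots,x_n,y$. Let $B$ be the vector space of tuples
$$
b=(\ell,a,h,G),\qquad a=(a_1,\dots,a_c),
$$
of forms on $\PP^{n+1}$ with $\deg\ell=1$, $\deg a_i=d_i-1$, $\deg h=d_c$ and $\deg G=d_c+1$. For $b\in B$ and $\eps\in\CC$, put
\begin{equation}\label{Family}
F_i:=f_i+ya_i,\qquad f^\eps:=(F_1,\dots,F_{c-1},\ \ell F_c+yh+\eps G)\in V_{\bd^+},
\end{equation}
and $Q^\eps:=Q_{f^\eps}$. Since $\ell F_c+yh=\ell(F_c+th)+h(y-t\ell)$, the variety $Q^0$ contains
$$
Y_t:=\{\,y-t\ell=F_1=\dots=F_{c-1}=F_c+th=0\,\}.
$$
We have $Y_0=Q_f$, so $Y_t$ is smooth for small $t$.

We call $\ell$ \emph{admissible} if it cuts $C$ in $e$ distinct points $p_1,\dots,p_e$, no three of which are collinear. As $e\geq4$, the curve $C$ is not planar, and a general $\ell$ is admissible by the general position theorem. In the rest of this subsection we assume that $\ell$ is admissible and that $h(p_j)\neq0$ for all $j$.

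Let $t$ be small and let $C'\subset Y_t$ be an elliptic curve near $C$. Along $C'$, the map $df^0$ is the surjection $N_{C'/\PP^{n+1}}\to N_{Y_t/\PP^{n+1}}|_{C'}$ followed by
\begin{align*}
\cO_{C'}(1)\oplus\bigoplus_{i\leq c}\cO_{C'}(d_i)&\longrightarrow\bigoplus_{i<c}\cO_{C'}(d_i)\oplus\cO_{C'}(d_c+1),\\
(\eta_0,\eta_1,\dots,\eta_c)&\longmapsto(\eta_1,\dots,\eta_{c-1},\ h\eta_0+\ell\eta_c).
\end{align*}
The forms $\ell$ and $h$ have no common zero on $C'$. So this map is surjective, and its kernel is trivialized by $(\ell,0,\dots,0,-h)$. Thus $Q^0$ is smooth along $C'$, and there is an exact sequence
\begin{equation}\label{NormalSeq}
0\to N_{C'/Y_t}\to N_{C'/Q^0}\to\cO_{C'}\to0 .
\end{equation}

Choose a non-zero holomorphic $1$-form $\omega$ on each elliptic curve $C'\subset\PP^{n+1}$ near $C$, depending holomorphically on $C'$. For $g\in H^0(\cO_{C'}(d_c+1))$ define
\begin{equation}\label{Residue}
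\varphi_{C'}(g):=\sum_{p\in C',\ \ell(p)=0}\Res_p\frac{g\,\omega}{\ell h}.
\end{equation}
This linear form is non-zero, because $g$ can take arbitrary values at the $e$ points. It vanishes on $\ell\eta_c$, which gives no poles at these points, and on $h\eta_0$ by the residue theorem. We apply $\varphi_{C'}$ to the last summand of the bundle $\cN$ of type $\bd^+$. For $C'\subset Y_t$, it then vanishes on the image of $d\sigma_{f^0}$.

Next we choose an immersed arc $C_t$ of curves in $Q^0$ with $C_0=C$. Its velocity at $t=0$ is denoted by
$$
\nu\in H^0(N_{C/\PP^{n+1}})=H^0(N_{C/\PP^n})\oplus H^0(\cO_C(1)).
$$
Along $C$ we have $dF_i=df_i+a_i\,dy$. So the lifts of $1\in H^0(\cO_C)$ in \eqref{NormalSeq} are the pairs $(\nu',\ell)$ with
\begin{equation}\label{Lift}
df(\nu')=-(\ell a+h\be_c).
\end{equation}

\subsubsection*{The case $m\geq2$}
The map $df$ in \eqref{FourTerm} is an isomorphism, and $h^0(N_{C/Q^0})=1$. By Section \ref{Review:Hilb}, applied to the equations of $Y_t$, the curve $C$ deforms uniquely to a curve $C_t\subset Y_t$. Differentiating these equations gives
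\begin{equation}\label{Velocity}
\nu=\big(-df^{-1}(\ell a)-df^{-1}(h\be_c),\ \ell\big).
\end{equation}

\subsubsection*{The case $m=1$}
We let $C_t\subset Y_0$ move in the elliptic pencil $|C|$. Then $\nu$ vanishes nowhere on $C$ and does not depend on $b$. By \eqref{NormalSeq} and \eqref{Lift}, we have $h^0(N_{C/Q^0})=1$ exactly when
\begin{equation}\label{NonSplit}
\delta(\ell a+h\be_c)\neq0 .
\end{equation}

In this case we will use a standard fact about K3 surfaces \cite[Chapter 6]{Huy16}. The map $V_\bd\to H^0(N_{Q_f/\PP^n})$ is surjective. By the normal and Euler sequences, the image of the Kodaira--Spencer map $V_\bd\to H^1(T_{Q_f})$ is therefore the hyperplane annihilated by the polarization. Equivalently,
\begin{equation}\label{Period}
\text{the local period map from $V_\bd$ to the polarized period domain is a submersion.}
\end{equation}

\begin{lemm}\label{Lem:ChooseL}
Every non-empty Zariski open set $U$ of admissible linear forms contains an $\ell$ with the following property for some $a$.
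\begin{enumerate}
\item If $m\geq2$, then $df^{-1}(\ell a)$ is non-zero at one of the points $p_j$.
\item If $m=1$, then $\delta(\ell a)\neq0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that (1) fails for all $\ell\in U$ and all $a$. For each $i$, let $g_i$ be a product of $d_i$ elements of $U$ with pairwise disjoint zero sets on $C$. Then $df^{-1}(g_i\be_i)$ vanishes at all zeros of $g_i$ on $C$, so it is divisible by $g_i$. The quotients are maps $\cO_C(d_i)\to N_{C/\PP^n}$, and together they split the surjection $N_{C/\PP^n}\to\bigoplus_i\cO_C(d_i)$. Hence $N_{C/Q_f}$ is a quotient of $\cO_C(1)^{\oplus n+1}$. This is impossible for a sum of line bundles of degree zero.

Suppose that (2) fails. The restrictions to $\PP^n$ of the products $\ell a$ span $V_\bd$, so $\delta$ vanishes on $V_\bd$. Then $C$ follows every first order deformation of $f$. By \eqref{Period}, the class of $C$ is proportional to the polarization. This contradicts $C^2=0$.
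\end{proof}

\subsection{The residue polynomial}

Fix an admissible $\ell$ and a linear form $\mu$ vanishing at no $p_j$. We evaluate all forms in the affine chart $\{\mu=1\}$. For $C'$ near $C$, let $p_j'$ be the zero of $\ell$ on $C'$ near $p_j$, and let $\rho_j':=\Res_{p_j'}(\mu\omega/\ell)\neq0$. Clearing denominators in \eqref{Residue} gives
\begin{equation}\label{ResPoly}
\cP_{C'}(h,G):=\varphi_{C'}(G)\prod_{j}h(p_j')=\sum_{j=1}^e\rho_j'\,G(p_j')\prod_{k\neq j}h(p_k').
\end{equation}
This is a homogeneous polynomial of degree $e$ in the coefficients of $(h,G)$, and it depends holomorphically on $C'$. For $w\in H^0(N_{C/\PP^{n+1}})$, let $\partial_w\cP$ be its derivative at $C$ in the direction $w$.

\begin{lemm}\label{Lem:Poly}
\begin{enumerate}
\item The polynomial $\cP_C$ is irreducible.
\item If $w(p_j)\neq0$ for some $j$, then $\partial_w\cP$ does not vanish identically on $\{\cP_C=0\}$.
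\end{enumerate}
\end{lemm}

\begin{proof}
Write $h_j:=h(p_j)$ and $G_j:=G(p_j)$. By admissibility, any three of the linear forms $h_j$ are independent.

(1) The polynomial $\cP_C$ is homogeneous of degree one in $G$. If it is reducible, it therefore has a homogeneous factor $A(h)$ of positive degree. Modulo $h_1$ we have $\cP_C\equiv\rho_1G_1h_2\cdots h_e$. So $A$ is divisible modulo $h_1$ by some $h_k$, say by $h_2$, and $A$ vanishes on $\{h_1=h_2=0\}$. Take a point of this subspace where $h_3\cdots h_e\neq0$. At this point the differential of $\cP_C(\cdot,G)$ is a multiple of $dA$ for every $G$. On the other hand, it equals
$$
(\rho_1G_1\,dh_2+\rho_2G_2\,dh_1)\,h_3\cdots h_e ,
$$
and these covectors span a plane as $G$ varies. This is a contradiction.

(2) Say $w(p_1)\neq0$. Then $p_1'$ moves with a non-zero velocity $v$. The line through $p_1$ in the direction $v$ contains at most one other $p_j$, so we may assume that it does not contain $p_2$. Choose a linear form $\lambda$ with
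$$
\lambda(p_1)=\lambda(p_2)=0,\qquad \lambda(p_k)\neq0\ \ (k>2),\qquad d\lambda(v)\neq0 .
$$
Take $h=\lambda\mu^{d_c-1}$, and take $G$ with $G_1=0$ and $G_2\neq0$. At $C'=C$, the term $j=2$ of \eqref{ResPoly} has exactly one vanishing factor, and every other term has at least two. Hence $\cP_C(h,G)=0$ and
$$
\partial_w\cP(h,G)=\rho_2\,G_2\,d\lambda(v)\,h_3\cdots h_e\neq0. \qedhere
$$
\end{proof}

\subsection{Lifting the curve}

The polynomial $R$ in the next statement is a condition to be avoided. It will be used to prove density.

\begin{prop}\label{Prop:Lift}
Let $(f,C)$ be a good pair with $m\geq1$ and $e\geq4$, and let $R$ be a non-zero polynomial on $B$ of degree less than $e$. Then there are $b\in B$ with $R(b)\neq0$ and a holomorphic family of elliptic curves $C^\eps\subset Q^\eps$, defined for small $\eps$, such that
\begin{enumerate}
\item $C^0=C$, and $Q^\eps$ is smooth along $C^\eps$,
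\item $N_{C^\eps/Q^\eps}$ is minimally resonant for all but countably many $\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\ell$ as in Lemma \ref{Lem:ChooseL} and such that $R(\ell,\cdot)$ is not the zero polynomial. By Lemma \ref{Lem:Poly}(1),
$$
S:=\{(a,h,G)\mid\cP_C(h,G)=0\}
$$
is an irreducible hypersurface of degree $e$. So no non-zero polynomial of degree less than $e$ vanishes on $S$. This applies to $R(\ell,\cdot)$, to each $h(p_j)$, and, when $m=1$, to $\delta(\ell a+h\be_c)$.

The polynomial $\partial_\nu\cP(h,G)$ in $(a,h,G)$ does not vanish identically on $S$ either. For $m=1$ this is Lemma \ref{Lem:Poly}(2). For $m\geq2$, the vector $\nu$ is given by \eqref{Velocity}. If the polynomial vanished on $S$, then subtracting its value at $a=0$ would show that $\partial_w\cP$ vanishes on $\{\cP_C=0\}$ for $w=(df^{-1}(\ell a),0)$ and every $a$. This contradicts Lemma \ref{Lem:ChooseL}(1) and Lemma \ref{Lem:Poly}(2).

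Choose a point of $S$ at which all of these polynomials are non-zero. By Section \ref{Degen}, the arc $C_t$ consists of zeros of $\sigma_{f^0}$, and $d\sigma_{f^0}$ has a kernel of dimension one at $C$. By \eqref{ResPoly}, the function $\varphi_{C_t}(G)$ has a simple zero at $t=0$. Lemma \ref{Lem:Excess}, with $\sigma'=\sigma_{G\be_c}$, now gives curves $C^\eps$ satisfying (1). Their normal bundles $N^\eps:=N_{C^\eps/Q^\eps}$ have no non-zero section when $\eps\neq0$.

It remains to prove (2). Write $N_{C/Q_f}=L_1\oplus\dots\oplus L_m$. By \eqref{NormalSeq}, the bundle $N^0$ is semistable with factors $L_1,\dots,L_m,\cO_C$. So $N^\eps$ is semistable for small $\eps$. After a finite base change of the $\eps$-disc, we can label its factors holomorphically as $L_1(\eps),\dots,L_{m+1}(\eps)$, with $L_i(0)=L_i$ for $i\leq m$ and $L_{m+1}(0)=\cO_C$. Their product is trivial by adjunction, and none of them is trivial for $\eps\neq0$.

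Suppose that $\bigotimes_iL_i(\eps)^{\otimes k_i}$ is trivial for uncountably many $\eps$. Then it is trivial for all $\eps$. Taking $\eps=0$ gives $k_1=\dots=k_m$ by \eqref{MinRes}. Hence $L_{m+1}(\eps)^{\otimes(k_{m+1}-k_1)}$ is trivial for all $\eps$. A torsion section of the relative Jacobian which is zero at one point is identically zero, so we must have $k_{m+1}=k_1$. Thus \eqref{MinRes} holds for the factors of $N^\eps$ outside a countable set of $\eps$. For such $\eps$ the factors are distinct, and $N^\eps$ is their direct sum.
\end{proof}

The variety $Q^\eps$ may be singular away from $C^\eps$. This is repaired by a further perturbation.

\begin{lemm}\label{Lem:Perturb}
Let $\bd$ be a type with $m\geq2$. Suppose that $Q_f$ is smooth along an elliptic curve $C\subset Q_f$ of degree $e$ with minimally resonant normal bundle. Then there are good pairs $(f',C')$ arbitrarily close to $(f,C)$ with $f'$ very general.
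\end{lemm}

\begin{proof}
The curve $C$ is a nondegenerate zero of $\sigma_f$, so it deforms holomorphically over a small ball around $f$ in $V_\bd$. The factors of its normal bundle are distinct, so each of them deforms holomorphically. Every relation excluded by \eqref{MinRes} defines a proper analytic subset of the ball. So does every non-zero polynomial on $V_\bd$ with rational coefficients. By Baire's theorem, the complement of these countably many subsets is dense. Finally, $Q_{f'}$ is smooth when $f'$ is very general.
\end{proof}

\section{Polydiscs along an elliptic curve}\label{Sect:Poly}

The aim of this section is the following local statement.

\begin{prop}\label{Prop:Vanish}
Let $X$ be a complex manifold of dimension $m+1\geq2$ with a nowhere vanishing holomorphic $(m+1)$-form $\Omega$. If $C\subset X$ is an elliptic curve with minimally resonant normal bundle, then $\Psi_X$ vanishes at every point of $C$.
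\end{prop}

Fix $p\in C$, and take $E$ and $\theta$ as in Section \ref{Review:Gluing} with $E(0,0)=p$. For every $A>0$ we will construct a polydisc which has radius $A\eps^{-m}$ along $C$ and radius $\eps$ in each of the $m$ normal directions, where $\eps$ is small in terms of $A$.

\subsection{Normal form of the gluing map}

Put $u:=x_1\cdots x_m$. By \eqref{MinRes}, a Laurent monomial in $x$ is invariant under both $\Lambda_1$ and $\Lambda_\tau$ if and only if it is a power of $u$. In particular $\det\Lambda_\gamma=1$.

We identify vector fields on $\CC\times\CC^m$ with maps to $\CC^{m+1}$, and we expand germs along $\LL$ in powers of $x$. The coefficients are entire functions of $s$.
\begin{itemize}
\item The term $g(s)x^\alpha\partial_s$ has \emph{weight} $|\alpha|$, and $g(s)x^\alpha\partial_{x_i}$ has weight $|\alpha|-1$.
\item $O_k$ stands for a germ all of whose terms have weight at least $k$.
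\item $D_\eps(s,x):=(s,\eps x)$.
\end{itemize}
A germ $W$ is $O_k$ if and only if $D_\eps^*W=O(\eps^k)$ uniformly on compact sets. Conjugating by $D_\eps$, we see that
$$
(\id+W)\circ(\id+W')=\id+W+W'+O_{k+1}
$$
whenever $W$ and $W'$ are $O_k$ and $k\geq1$. By Section \ref{Review:Gluing} we have $\theta=\id+O_1$.

\begin{lemm}\label{Lem:Normal}
We can choose $E$ and $\theta$ in \eqref{Gluing} so that
$$
\theta=\id+\xi+O_{m+1},\qquad \xi=u\Big(\kappa_0\,\partial_s+\sum_{i=1}^m\kappa_ix_i\partial_{x_i}\Big),
$$
where the $\kappa_i$ are constants with $\kappa_1+\dots+\kappa_m=0$.
\end{lemm}

\begin{proof}
Suppose that $\theta=\id+W+O_{k+1}$, where $W$ has pure weight $k$ and $1\leq k\leq m$. The field $W$ is invariant under $T_1$. If $W'$ is another $T_1$-invariant field of weight $k$, we may replace $E$ by $E\circ\psi$ with $\psi=\id+W'$. This replaces $\theta$ by
$$
\psi^{-1}\circ\theta\circ T_\tau\circ\psi\circ T_\tau^{-1}=\id+W-\big(W'-(T_\tau)_*W'\big)+O_{k+1}.
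$$

Let $M$ be one of the monomial fields $x^\alpha\partial_s$ and $x^\alpha\partial_{x_i}$. Then $(T_\gamma)_*M=\chi_\gamma M$ with $|\chi_\gamma|=1$. The coefficient $g$ of $M$ in $W$ satisfies $g(s+1)=\chi_1g(s)$. So it has a Fourier expansion $g=\sum_qg_qe^{2\pi iqs}$, converging absolutely and locally uniformly on $\CC$, where $q$ runs over the real numbers with $e^{2\pi iq}=\chi_1$. The operator $1-(T_\tau)_*$ multiplies $e^{2\pi iqs}M$ by
$$
1-\chi_\tau e^{-2\pi iq\tau}.
$$
Since $|e^{-2\pi iq\tau}|=e^{2\pi q\im\tau}$, this number is zero only if $q=0$ and $\chi_1=\chi_\tau=1$. For the same reason its non-zero values are bounded away from zero. Dividing term by term, we find a $W'$ which removes all of $W$ except for constant multiples of the monomial fields invariant under both $T_1$ and $T_\tau$. These fields are $u^j\partial_s$ and $u^jx_i\partial_{x_i}$, and they have weight $jm$. Carrying this out for $k=1,\dots,m$ brings $\theta$ to the stated form.

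It remains to compute $\kappa:=\kappa_1+\dots+\kappa_m$. Write $E^*\Omega=J\,ds\wedge dx_1\wedge\dots\wedge dx_m$. By \eqref{Gluing},
\begin{equation}\label{Jacobian}
J\circ T_1=J,\qquad (J\circ\theta)\det d\theta=J\circ T_\tau^{-1}.
\end{equation}
So $J(s,0)$ is entire and doubly periodic, and hence equal to a constant $J_0\neq0$. In particular $\partial_sJ=O(|x|)$, which gives $J\circ\theta=J+O(|x|^{m+1})$. Moreover
$$
\det d\theta=1+\operatorname{div}\xi+O(|x|^{m+1})=1+2\kappa u+O(|x|^{m+1}).
$$
Let $J_u(s)$ be the coefficient of $u$ in $J$. Then \eqref{Jacobian} says that $J_u$ has period $1$ and that
$$
J_u(s)+2\kappa J_0=J_u(s-\tau).
$$
The functions $J_u(s)$ and $J_u(s-\tau)$ have the same constant Fourier coefficient. Therefore $\kappa=0$.
\end{proof}

It follows that $u$ is a first integral of $\xi$. Thus $\xi$ is complete, with flow
\begin{equation}\label{Flow}
\exp(t\xi)(s,x)=\big(s+\kappa_0ut,\ e^{\kappa_1ut}x_1,\dots,e^{\kappa_mut}x_m\big),\qquad t\in\CC .
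\end{equation}

\subsection{A moving family of charts}

For $z\in\CC$, write $\im z/\im\tau=k+t$ with $k\in\ZZ$ and $0\leq t<1$. Put $\theta_t:=\id+t(\theta-\id)$ and
$$
E_z(s,x):=E\circ\theta_t\circ T_\tau^{-k}\,(z+s,x).
$$
The map $\theta_t$ commutes with $T_1$, and $E\circ T_1=E$. Using a power of $T_1$, we can therefore move $z-k\tau$ into a fixed compact set. The matrices $\Lambda_\gamma$ preserve $|x|$. So for every $\rho>0$ there is an $r>0$ such that $E_z$ is a local biholomorphism on $\{|s|<\rho,\ |x|<r\}$ for \emph{all} $z\in\CC$. By \eqref{Gluing}, the family $E_z$ is continuous in $z$. It is smooth in $z$ away from the horizontal lines $\{t=0\}$. We also have
\begin{equation}\label{Centre}
E_z(0,0)=E(z,0),\qquad E_0=E .
\end{equation}

Away from these lines, $\partial t/\partial\bar z$ is the constant $\beta:=i/(2\im\tau)$. Hence $\partial_{\bar z}E_z=dE_z(\xi_z)$, where $\xi_z$ is the pull-back of
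$$
\beta\,(d\theta_t)^{-1}(\theta-\id)=\beta\xi+O_{m+1}
$$
under the map $(s,x)\mapsto T_\tau^{-k}(z+s,x)$. The field $\xi$ has weight $m$, and it is invariant under $T_1$, $T_\tau$ and all translations in $s$. Reducing to a compact set as before, we obtain
\begin{equation}\label{Rescale}
\eps^{-m}D_\eps^*\xi_z=\beta\xi+O(\eps)
\end{equation}
on compact subsets of $\CC^{m+1}$, uniformly in $z$.

Now fix $A>0$. For real $\eps>0$ and $|\zeta|\leq A$, define
$$
\cG_\zeta:=E_{\eps^{-m}\zeta}\circ D_\eps\circ\exp(-\beta\bar\zeta\,\xi)
$$
on the polydisc $\{\|\eta\|\leq3\}\subset\CC^{m+1}$, where $\|\cdot\|$ is the maximum norm. By \eqref{Flow}, the maps $\exp(-\beta\bar\zeta\xi)$ send this polydisc into a compact set independent of $\eps$. So $\cG_\zeta$ is defined when $\eps$ is small. In $\partial_{\bar\zeta}\cG_\zeta$, the derivative of the flow cancels the term $\beta\xi$ of \eqref{Rescale}. Thus, away from finitely many horizontal lines in the $\zeta$-disc,
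\begin{equation}\label{Almost}
\partial_{\bar\zeta}\cG_\zeta=d\cG_\zeta\big(r_\eps(\zeta,\cdot)\big),\qquad \sup\|r_\eps\|=O(\eps).
\end{equation}
The field $r_\eps(\zeta,\eta)$ is holomorphic in $\eta$ and smooth away from the lines, and it vanishes for $\eta\in\LL$.

\subsection{Correction to a holomorphic map}

\begin{proof}[Proof of Proposition \ref{Prop:Vanish}]
For a bounded measurable function $g$ on the disc $\{|\zeta|\leq A\}$, let
$$
\cT g(\zeta):=\frac1\pi\int_{|\zeta'|\leq A}g(\zeta')\Big(\frac1{\zeta-\zeta'}+\frac1{\zeta'}\Big)\,d\mathrm{Area}(\zeta')
$$
be its Cauchy transform, normalized to vanish at $0$. It is H\"older continuous, $\partial_{\bar\zeta}\cT g=g$, and $\sup|\cT g|\leq4A\sup|g|$. Consider the equation
\begin{equation}\label{FixedPt}
\eta(\zeta,w)=(0,w)-\cT\big[r_\eps(\,\cdot\,,\eta(\,\cdot\,,w))\big](\zeta)
\end{equation}
for continuous maps $\eta$ on $\{|\zeta|\leq A\}\times\Delta^m$ which are holomorphic in $w$ and satisfy $\|\eta-(0,w)\|\leq1$. By \eqref{Almost} and Cauchy's estimates, $r_\eps$ and its derivative in $\eta$ are $O(\eps)$ on $\{\|\eta\|\leq2\}$. For small $\eps$, the right-hand side of \eqref{FixedPt} is therefore a contraction of this complete space of maps. Its fixed point satisfies
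\begin{equation}\label{Axes}
\eta(0,w)=(0,w),\qquad \eta(\zeta,0)=0,
\end{equation}
because every iterate of $(0,w)$ does.

Define $\phi(\zeta,w):=\cG_\zeta(\eta(\zeta,w))$. This map is continuous, and it is holomorphic in $w$. Away from the lines, $r_\eps(\zeta,\eta(\zeta,w))$ is locally H\"older continuous in $\zeta$. So $\eta$ is $C^1$ there, with $\partial_{\bar\zeta}\eta=-r_\eps(\zeta,\eta)$, and \eqref{Almost} gives $\partial_{\bar\zeta}\phi=0$. By Morera's theorem, $\phi$ is holomorphic in $\zeta$ across the lines as well. Hence $\phi$ is a holomorphic map $\{|\zeta|<A\}\times\Delta^m\to X$.

By \eqref{Centre} and \eqref{Axes},
$$
\phi(\zeta,0)=E(\eps^{-m}\zeta,0),\qquad \phi(0,w)=E(0,\eps w).
$$
The powers of $\eps$ cancel in the Jacobian, so $\phi^*\Omega=J_0\,d\zeta\wedge dw_1\wedge\dots\wedge dw_m$ at the origin. The map $(\zeta,w)\mapsto\phi(A\zeta,w)$ on $\Delta^{m+1}$ therefore sends $0$ to $p$ and has Jacobian $AJ_0$ there. The constant $J_0\neq0$ does not depend on $A$, and $A$ is arbitrary. Thus $\Psi_X$ vanishes at $p$.
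\end{proof}

\section{Proof of Theorem \ref{main}}\label{Sect:Pf}

\subsection{Density in the universal family}

We first let the equations vary. Consider the irreducible variety
$$
\cQ_\bd:=\{(f,x)\in V_\bd\times(\CC^{n+1}\setminus0)\mid f(x)=0\}.
$$

\begin{prop}\label{Prop:Dense}
Let $\bd$ be a type with $m\geq1$.
\begin{enumerate}
\item There is a good pair of type $\bd$ in every degree $e\geq4$.
\item Let $P$ be a polynomial on $V_\bd\times\CC^{n+1}$ which does not vanish identically on $\cQ_\bd$. For all sufficiently large $e$, there are a good pair $(f,C)$ of degree $e$ and a vector $x$ over a point of $C$ with $P(f,x)\neq0$.
\end{enumerate}
\end{prop}

The proof is by induction on $m$.

\subsubsection*{The case of K3 surfaces}
Let $m=1$. Apart from linear equations, $\bd$ is $(4)$, $(2,3)$ or $(2,2,2)$. For each of these types and each $e\geq4$, some smooth surface of that type contains an elliptic curve of degree $e$. This is the genus one case of \cite[Theorem 6.1]{Knu02}, due to Mori for quartics. It proves (1).

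For (2), let $I_e$ be an irreducible component of the variety of good pairs of degree $e$. That variety is cut out by a section of $\cN$ in an open subset of $V_\bd\times\cH$, so $\dim I_e\geq\dim V_\bd$. The fibres of $I_e\to V_\bd$ have dimension at most one. So the closure $Z_e$ of the image has codimension at most one.

An irreducible hypersurface of $V_\bd$ equals $Z_e$ for at most two values of $e$. Indeed, by \eqref{Period}, the surfaces of Picard number at least $3$ form locally a countable union of analytic subsets of codimension at least $2$. The hypersurface therefore contains a surface of Picard number at most $2$ which carries an elliptic curve of each of these degrees. The class of an elliptic curve on a K3 surface is primitive and isotropic. A hyperbolic lattice of rank at most $2$ has at most two such classes of positive degree.

The open set $\{P\neq0\}\subset\cQ_\bd$ dominates $V_\bd$, so its image contains the complement of a hypersurface $Z$. If $Z_e\subset Z$, then $Z_e$ is a component of $Z$, and this happens for only finitely many $e$. For any other $e$, choose $(f,C)\in I_e$ with $f\notin Z$. The smooth members of the pencil $|C|$ cover a dense subset of $Q_f$, so one of them satisfies (2).

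\subsubsection*{The step from $\bd$ to $\bd^+$}
Up to order, every type with $m\geq2$ has the form $\bd^+$. Assume the proposition for $\bd$. Then (1) for $\bd^+$ follows from Proposition \ref{Prop:Lift} with $R=1$ and Lemma \ref{Lem:Perturb}.

Let $P$ be a polynomial as in (2) for $\bd^+$. It may vanish on all the degenerate varieties $Q^0$, so we pass to its leading term in $\eps$. Let $\cW$ be the affine variety of tuples $(F,\ell,y,h,G,\eps,x)$ with
$$
\ell(x)\neq0,\qquad F_1(x)=\dots=F_{c-1}(x)=(\ell F_c+yh+\eps G)(x)=0 .
$$
Here $x\in\CC^{n+2}$, the $F_i$ are forms of degree $d_i$ on $\PP^{n+1}$, the forms $\ell,h,G$ are as in Section \ref{Degen}, and $y$ is now a variable linear form. The equations prescribe the values $F_i(x)$. So $\cW$ is a bundle of affine spaces over the set $\{\ell(x)\neq0\}$ in the space of the remaining variables. In particular $\cW$ is smooth and irreducible, and so are its subschemes $\{\eps=0\}$ and $\{\eps=y(x)=0\}$.

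The morphism
$$
\pi:\cW\to\cQ_{\bd^+},\qquad (F,\ell,y,h,G,\eps,x)\mapsto\big((F_1,\dots,F_{c-1},\ell F_c+yh+\eps G),\,x\big)
$$
is surjective. Hence
\begin{equation}\label{Leading}
\pi^*P=\eps^kP_1,
\end{equation}
where $k\geq0$ and $P_1$ is a regular function which is not identically zero on $\{\eps=0\}$. The substitutions $(y,F_c)\mapsto(y-t\ell,F_c+th)$ preserve $\pi$ and $\eps$, and therefore $P_1$. Taking $t=y(x)/\ell(x)$ shows that $P_1$ is not identically zero on $\{\eps=y(x)=0\}$.

Fix a linear form $y\neq0$ such that $P_1$ is not identically zero on the corresponding slice of $\{\eps=y(x)=0\}$. Complete $y$ to a system of coordinates and write $F_i=f_i+ya_i$, as in \eqref{Family}. This identifies the slice with
$$
\{\,((f,x),b)\in\cQ_\bd\times B\mid\ell(x)\neq0\,\}.
$$
For large $j$, the function $\ell(x)^jP_1$ on the slice is the restriction of a polynomial $R(f,x,b)$ divisible by $\ell(x)$. Expand $R$ as a polynomial in $b$. At least one coefficient $P^*(f,x)$ does not vanish identically on $\cQ_\bd$. Note that $R$ and $P^*$ do not depend on $e$.

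Let $e>\deg R$ be large. By the inductive hypothesis, there are a good pair $(f,C)$ of type $\bd$ and degree $e$, and a vector $x$ over $C$, with $P^*(f,x)\neq0$. Then $R(f,x,\cdot)$ is a non-zero polynomial on $B$ of degree less than $e$. Proposition \ref{Prop:Lift} gives $b$ with $R(f,x,b)\neq0$, together with curves $C^\eps\subset Q^\eps$. Choose vectors $x^\eps$ over $C^\eps$ tending to $x$. For small $\eps$, the tuple $(F,\ell,y,h,G,\eps,x^\eps)$ lies in $\cW$, and $P_1$ is non-zero there by continuity. So \eqref{Leading} gives
$$
P(f^\eps,x^\eps)\neq0\qquad\text{for all small }\eps\neq0 .
$$
Choose such an $\eps$ for which $N_{C^\eps/Q^\eps}$ is minimally resonant. Lemma \ref{Lem:Perturb} then gives a nearby good pair on which $P$ is still not identically zero. This proves Proposition \ref{Prop:Dense}.\qed

\subsection{Properties (1) and (2) of Theorem \ref{main}}

Let $Q=Q_f$ with $f$ very general and $m\geq2$. Any other very general $f'\in V_\bd$ is carried to $f$ by an automorphism of the field $\CC$. The definition of $\Ell_e$ is algebraic, so this automorphism carries $\Ell_e(Q_{f'})$ onto $\Ell_e(Q)$. Property (1) therefore follows from Proposition \ref{Prop:Dense}(1) and Lemma \ref{Lem:Perturb}.

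Suppose that (2) fails. Then there is an infinite set $\Sigma$ of degrees such that the union of the curves in $\Ell_e(Q)$, for $e\in\Sigma$, has Zariski closure $Z\neq Q$. Let $K$ be the field generated over $\QQ$ by the coefficients of $f$. The set $Z$ is invariant under $\operatorname{Aut}(\CC/K)$, so it is defined over $K$. Clearing denominators, we find a polynomial $P$ on $V_\bd\times\CC^{n+1}$ with rational coefficients, homogeneous in $x$, such that $P(f,\cdot)$ vanishes on $Z$ but not on $Q$.

By Proposition \ref{Prop:Dense}(2) and Lemma \ref{Lem:Perturb}, there are $e\in\Sigma$, a very general $f'$, and a curve in $\Ell_e(Q_{f'})$ on which $P(f',\cdot)$ is not identically zero. Apply an automorphism of $\CC$ which takes $f'$ to $f$. It fixes $P$, so we obtain a curve in $\Ell_e(Q)$ which is not contained in $Z$. This contradiction proves (2).

\subsection{Property (3) of Theorem \ref{main} and Corollary \ref{Converse}}

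The canonical bundle of $Q$ is trivial, so property (3) is Proposition \ref{Prop:Vanish}. This completes the proof of Theorem \ref{main}.

Now let $Q$ be as in Corollary \ref{Converse}. If $K_Q$ is ample, the Kobayashi--Ochiai theorem applies. Otherwise $Q$ is Fano or Calabi--Yau, and we must show that the zero set of $\Psi_Q$ is Zariski dense. For a Calabi--Yau of dimension at least $3$, this is Theorem \ref{main}. In the remaining cases $Q$ is a Fano manifold, an elliptic curve or a projective K3 surface, so it is dominated by a family of rational or elliptic curves; see \cite{MM83} for K3 surfaces. There is then a holomorphic map $\CC\times\Delta^{\dim Q-1}\to Q$ which has maximal rank at some point. Rescaling the first variable shows that $\Psi_Q$ vanishes on a non-empty Euclidean open set. Corollary \ref{Converse} follows.

\section*{Notation}

\begin{center}
\begin{small}
\begin{tabular}{l|l}
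\hline
$\bd$, $\bd^+$ & the types $(d_1,\dots,d_c)$ and $(d_1,\dots,d_{c-1},d_c+1)$\\
$V_\bd$ & the space of equations of type $\bd$ on $\PP^n$, where $n+1=\sum_id_i$\\
$Q_f$ & the zero locus of $f\in V_\bd$, of expected dimension $m+1$\\
$\cQ_\bd$ & the universal punctured cone $\{(f,x)\mid f(x)=0,\ x\neq0\}$\\
$\Ell_e(Q)$ & elliptic curves of degree $e$ with minimally resonant normal bundle\\
$\Psi_X$ & the Kobayashi--Eisenman pseudo-volume form\\
$\cH$, $\cN$, $\sigma_f$ & the Hilbert scheme, bundle and section of Section \ref{Review:Hilb}\\
$B$ & the space of auxiliary forms $b=(\ell,a,h,G)$\\
$f^\eps$, $Q^\eps$ & the degeneration \eqref{Family}\\
$\varphi_C$, $\cP_C$ & the residue obstruction and its numerator\\
$T_1$, $T_\tau$ & the transformations of $\CC\times\CC^m$ defining the normal bundle\\
$E$, $\theta$ & the chart and the gluing map \eqref{Gluing}\\
$u$, $\xi$ & the monomial $x_1\cdots x_m$ and the first resonant term of $\theta$\\
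\hline
\end{tabular}
\end{small}
\end{center}

\begin{thebibliography}{OAI26}

\bibitem[Arn76]{Arn76} V. I. Arnold, \emph{Bifurcations of invariant manifolds of differential equations and normal forms of neighborhoods of elliptic curves}, Funct. Anal. Appl. \textbf{10} (1976).

\bibitem[Ati57]{Ati57} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957).

\bibitem[Cle83]{Cle83} H. Clemens, \emph{Homological equivalence, modulo algebraic equivalence, is not finitely generated}, Publ. Math. IH\'ES \textbf{58} (1983).

\bibitem[Ded08]{Ded08} T. Dedieu, \emph{Intrinsic pseudo-volume forms for logarithmic pairs}, arXiv:0804.4811.

\bibitem[For17]{For17} F. Forstneri\v{c}, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem[GG80]{GG80} M. Green and P. Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer, 1980.

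\bibitem[GS22]{GS22} X. Gong and L. Stolovitch, \emph{On neighborhoods of embedded complex tori}, arXiv:2206.06842.

\bibitem[HT08]{HT08} B. Hassett and Y. Tschinkel, \emph{Potential density of rational points for K3 surfaces over function fields}, Amer. J. Math. \textbf{130} (2008); numbering as in arXiv:math/0604222.

\bibitem[Huy16]{Huy16} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Kle00]{Kle00} H. P. Kley, \emph{Rigid curves in complete intersection Calabi--Yau threefolds}, Compositio Math. \textbf{123} (2000).

\bibitem[Knu02]{Knu02} A. L. Knutsen, \emph{Smooth curves on projective K3 surfaces}, Math. Scand. \textbf{90} (2002); arXiv:math/9805140.

\bibitem[Knu12]{Knu12} A. L. Knutsen, \emph{On isolated smooth curves of low genera in Calabi--Yau complete intersection threefolds}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem[KO71]{KO71} S. Kobayashi and T. Ochiai, \emph{Mappings into compact complex manifolds with negative first Chern class}, J. Math. Soc. Japan \textbf{23} (1971).

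\bibitem[Kob76]{Kob76} S. Kobayashi, \emph{Intrinsic distances, measures and geometric function theory}, Bull. Amer. Math. Soc. \textbf{82} (1976).

\bibitem[MM83]{MM83} S. Mori and S. Mukai, \emph{The uniruledness of the moduli space of curves of genus 11}, Lecture Notes in Math. \textbf{1016}, Springer, 1983.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Canonical ampleness of compact hyperbolic K\"ahler manifolds}, preprint, 2026, github.com/openai/math.

\bibitem[OL26]{OL26} \emph{The Oka locus, the Kobayashi--Eisenman pseudovolume and holomorphic dominability}, arXiv:2612.19985.

\bibitem[Ran22]{Ran22} Z. Ran, \emph{Regular and rigid curves on some Calabi--Yau and general-type complete intersections}, arXiv:2207.01096.

\bibitem[Voi04]{Voi04} C. Voisin, \emph{Intrinsic pseudo-volume forms and $K$-correspondences}, The Fano Conference, Turin, 2004; arXiv:math/0212110.

\end{thebibliography}

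\end{document}
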